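\documentclass[12pt]{article}

\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sech}{sech}

\title{Gaplessness of helical Landau operators\\ via the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On a half-helicoid in a uniform axial magnetic field, the Landau operator has no spectral gaps above the lowest Landau level. Kubota, Ludewig and Thiang proved this with coarse index theory. We deduce it from one trial function and the intermediate value theorem, for both Dirichlet and Neumann conditions. The proof also shows that the whole spectrum is a half-line starting strictly below the lowest Landau level. As a supplement, we use the Fredholm alternative to show that gaplessness persists when the screw symmetry is broken.
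\end{abstract}

\subsection*{Introduction}

An electron in the Euclidean plane, in a magnetic field of constant strength $b\neq0$, can only have the energies $|b|,3|b|,5|b|,\dots$, called \emph{Landau levels}. If the electron is confined to a half-plane, edge states appear at all the intermediate energies. One can see this by separating variables \cite{DBP}, or from an index obstruction which tolerates deformations of the boundary \cite{LTcobordism,LT}.

Kubota, Ludewig and Thiang \cite{KLT} considered the same question on a half-helicoid, their model for a screw dislocation, with a uniform external field of strength $b$ along the axis. On this surface, neither the curvature nor the normal component of the field is constant. Their main result (Theorem 5.1 of \cite{KLT}) is that the spectrum of the Landau operator still contains $[|b|,\infty)$, under Dirichlet or Neumann conditions. Its proof uses Hilbert modules over Roe algebras, the coarse Baum--Connes isomorphism for the helicoid, and a Mayer--Vietoris sequence in $K$-theory.

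We show that the classical half-plane method is enough. The screw symmetry reduces the Landau operator to a family of operators on a half-line, labelled by a momentum $k$. The bottom $\lambda(k)$ of their spectrum is continuous in $k$, is unbounded above, and takes a value below $|b|$. It therefore passes through every point of $[|b|,\infty)$, and all the gaps are filled at once (Theorem \ref{thm:main}). The complete proof consists of Section \ref{sec:helical} and Sections \ref{sec:band}--\ref{sec:filling}. The origins of its ingredients are discussed in Section \ref{sec:comparison}.

One attraction of the index method is its stability under perturbations that destroy the symmetry (Remark 5.3 of \cite{KLT}). In Section \ref{sec:robust}, which is not needed for the main theorem, we give an elementary proof of a result of this kind. It allows perturbations of the boundary, the metric and the field, as well as an added potential (Corollary \ref{cor:robust}).

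\section{Warm-up: the Euclidean half-plane}\label{sec:warm-up}

This section is motivation only. For $b>0$, the Landau operator on the half-plane $x>0$ is $-\partial_x^2-(\partial_y-ibx)^2$. On functions $f(x)e^{iky}$ it acts as the oscillator
\[
-\frac{d^2}{dx^2}+(bx-k)^2 .
\]
As $k\to+\infty$, the potential well moves far from the boundary, and the ground state energy tends to $b$. As $k\to-\infty$, the potential is at least $k^2$, and the ground state energy diverges. In between, it takes every value above $b$; see \cite{DBP} for a detailed analysis.

\paragraph{Why is constant curvature not needed?}
This argument requires only an upper bound at one end and a lower bound at the other. It never identifies the higher Landau levels. For the upper bound, one can cut off the solution of the first-order equation $f'+(bx-k)f=0$. An equation of this type is still solved by a single integration when the coefficients are those of the helicoid.

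\section{Landau operator on the half-helicoid}\label{sec:helical}

\subsection{Geometry and boundary conditions}

Fix real numbers $b,c\neq0$ and $r_0>0$. The helicoid and half-helicoid are
\[
X_c=\{(r\cos c\phi,\,r\sin c\phi,\,\phi):r,\phi\in\RR\}\subset\RR^3,\qquad X_c^+=\{r\geq r_0\}\subset X_c .
\]
The induced metric and area form are
\[
g_c=dr^2+w^2\,d\phi^2,\qquad \omega_c=w\,dr\wedge d\phi,\qquad w=w(r):=\sqrt{1+c^2r^2}\geq1 .
\]
The external field $b\,dx_1\wedge dx_2$ restricts to $bcr\,dr\wedge d\phi$. As a primitive we take
\[
A=\beta w^2\,d\phi,\qquad \beta:=\frac{b}{2c}.
\]
Any other primitive is gauge equivalent to this one, since $X_c^+$ is simply connected.

The two boundary conditions will be treated together. By a \emph{test function} on $X_c^+$ or on $[r_0,\infty)$, we mean a smooth compactly supported function, which in the Dirichlet case must also vanish near $r=r_0$.

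\begin{dfn}[cf.\ Definition 4.1 of \cite{KLT}]\label{dfn:H}
The \emph{screw-dislocated Landau operator} $H=(d-iA)^*(d-iA)$, with Dirichlet or Neumann conditions, is the self-adjoint operator on $L^2(X_c^+)$ associated with the closure of the quadratic form
\[
q(u)=\int_{X_c^+}\Big(|\partial_ru|^2+w^{-2}\big|(\partial_\phi-i\beta w^2)u\big|^2\Big)\,w\,dr\,d\phi
\]
on test functions.
\end{dfn}

The parameters $b,c$ enter $q$ only through $c^2$ and $\beta$, and the reflection $\phi\mapsto-\phi$ reverses the sign of $\beta$. So we may replace $b,c$ by $|b|,|c|$, and \emph{we assume $b,c>0$ in the next three lemmas.}

\subsection{Reduction to the half-line}

For $k\in\RR$, let $h_k$ be the self-adjoint operator on $L^2([r_0,\infty),w\,dr)$ associated with the closure of the form
\[
q_k(f)=\|f'\|^2+\|W_kf\|^2,\qquad W_k:=\beta w-\frac kw,
\]
on test functions. The \emph{lowest band function} is
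\[
\lambda(k):=\min\sigma(h_k)=\inf\{q_k(f): f\text{ a test function},\ \|f\|=1\}\geq0 .
\]

\begin{lem}\label{lem:fibre}
For every $k\in\RR$, we have $\lambda(k)\in\sigma(H)$. Moreover, $H\geq\inf_k\lambda(k)$.
\end{lem}

\begin{proof}
Take $f\in\Dom(h_k)$ and $\chi\in C_c^\infty(\RR)$, each of $L^2$-norm one, and consider the unit vector $u=f(r)\chi(\phi)e^{ik\phi}$. Approximating $f$ by test functions in the form norm of $h_k$ shows that $u$ is in the form domain of $H$. Pairing $u$ with a test function and integrating by parts in $\phi$, we find that $u\in\Dom(H)$, with
\[
Hu=e^{ik\phi}\Big(\chi\,h_kf+2i\,\frac{W_k}{w}\,\chi'f-\frac1{w^2}\,\chi''f\Big).
\]
Since $w\geq1$, it follows that
\[
\|(H-\lambda(k))u\|\leq\|(h_k-\lambda(k))f\|+2(\beta+|k|)\|\chi'\|+\|\chi''\| .
\]
The first term can be made arbitrarily small because $\lambda(k)\in\sigma(h_k)$. The other two tend to zero when $\chi$ is replaced by $n^{-1/2}\chi(\cdot/n)$ and $n\to\infty$. Hence $\lambda(k)\in\sigma(H)$.

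Now let $u$ be any test function, and $\hat u$ its unitary Fourier transform in $\phi$. By Plancherel's theorem, $q(u)=\int_\RR q_k(\hat u(\cdot,k))\,dk\geq(\inf\lambda)\|u\|^2$.
\end{proof}

\section{Gaplessness from the lowest band}\label{sec:gapless}

\subsection{The two ends of the band}\label{sec:band}

\begin{lem}\label{lem:high}
The function $\lambda$ is continuous, and $\lambda(k)\to\infty$ as $k\to-\infty$.
\end{lem}

\begin{proof}
We have $W_k^2=\beta^2w^2-2\beta k+k^2w^{-2}$ with $w\geq1$. Therefore
\[
|\lambda(k)-\lambda(l)|\leq2\beta|k-l|+|k^2-l^2|\qquad\text{and}\qquad\lambda(k)\geq-2\beta k .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:low}
For all sufficiently large $k$, we have $\lambda(k)<b$.
\end{lem}

\begin{proof}
Put $r_1=r_0+1$, and define
\[
\psi_k(r)=\exp\Big(-\int_{r_1}^rW_k(s)\,ds\Big),\qquad \eta(r)=\min\{r-r_0,1\},\qquad f=\eta\psi_k .
\]
Since $W_k\geq br/2-|k|$, the functions $f$, $f'$ and $W_kf$ have Gaussian decay. Also $f(r_0)=0$, so $f$ is in the form domain of $h_k$ for either boundary condition. We have $f'+W_kf=\eta'\psi_k$ and $(wW_k)'=bcr$. Completing the square and integrating by parts gives
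\[
q_k(f)=\|f'+W_kf\|^2-\int_{r_0}^\infty wW_k\,(f^2)'\,dr=\|\eta'\psi_k\|^2+\int_{r_0}^\infty bcr\,f^2\,dr .
\]
As $w>cr$, we obtain
\begin{equation}\label{eqn:trial}
q_k(f)-b\|f\|^2\leq\int_{r_0}^{r_1}w\,\psi_k^2\,dr-b\int_{r_1}^\infty(w-cr)\,\psi_k^2\,dr .
\end{equation}
Now $\psi_k(r)=\psi_0(r)\exp\big(k\int_{r_1}^r ds/w(s)\big)$. As $k\to+\infty$, this decreases to $0$ for $r<r_1$, and increases to $\infty$ for $r>r_1$. By monotone convergence, the right side of Eq.\ \eqref{eqn:trial} tends to $-\infty$. Thus $q_k(f)<b\|f\|^2$ for large $k$.
\end{proof}

\subsection{Filling the gaps}\label{sec:filling}

\begin{thm}\label{thm:main}
Let $b,c\neq0$ and $r_0>0$. With either Dirichlet or Neumann conditions, the screw-dislocated Landau operator has spectrum
\[
\sigma(H)=[E_0,\infty)\qquad\text{for some }E_0<|b| .
\]
In particular, it has no spectral gaps above the lowest Landau level $|b|$.
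\end{thm}

\begin{proof}
We may assume $b,c>0$. Let $E_0=\inf\lambda$, so that $E_0<b$ by Lemma \ref{lem:low}. By Lemma \ref{lem:high} and the intermediate value theorem, $\lambda$ takes every value in $(E_0,\infty)$. Lemma \ref{lem:fibre} then gives $(E_0,\infty)\subset\sigma(H)\subset[E_0,\infty)$, and the spectrum is closed.
\end{proof}

\subsection{Comparison with earlier approaches}\label{sec:comparison}

The last sentence of Theorem \ref{thm:main} is Theorem 5.1 of \cite{KLT}, with the same hypotheses. Section 6 of that paper also uses a Fourier transform, but only for the discrete group of full turns. The fibres are then two-dimensional operators on a catenoid, and the non-vanishing of their spectral flow is deduced from the earlier $K$-theory computation. Using the whole screw group makes the fibres one-dimensional, so that a single band can be followed through all the gaps.

The band function method itself is classical for planar problems \cite{Iwatsuka,DBP}, and the completion of the square in Lemma \ref{lem:low} is the factorization used by Aharonov and Casher \cite{AC}. Variables have been separated for the helicoid in an axial field in the physics literature, for instance in \cite{GHDM}. The closest calculation to ours is that of Guvendi, Nieto, Zare and Hassanabadi (Section IV\,B of \cite{GNZH}). They apply a fixed cutoff to a formal zero mode, to show that the lowest positive band of the Dirac operator on the full helicoid tends to zero at large momentum. Lemma \ref{lem:low} uses the same kind of trial function for the scalar operator with boundary. Our observation is that these standard devices prove the entire gap-filling theorem.

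We do not address the other results of \cite{KLT}, such as the construction of delocalized indices and their interpretation as quantized currents.

\section{Gaplessness without screw symmetry}\label{sec:robust}

This section is independent of Theorem \ref{thm:main}. Without symmetry there is no band function. Instead, we assume that there is a gap, and compress a truncated complex coordinate to the spectral subspace below it. The boundary allows us to make this compression a scalar plus a compact operator. Far from the boundary, it approximates an injective operator whose adjoint has a kernel, and this will contradict the Fredholm alternative.

The argument is an elementary variant of the Fredholm index description of Hall conductance \cite{ASS,BES}. The principle that arbitrarily large discs of bulk material and of its complement force gap-filling was established for lattice models by Drouot and Zhu \cite{DZ}, using the locality of the Hall conductance.

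\subsection{Landau levels and the complex coordinate}

Let $b>0$ and $z=x+iy$. Write $H_b$ for the Landau operator on the Euclidean plane $\CC$ in the gauge $\frac b2(x\,dy-y\,dx)$. It is essentially self-adjoint on $C_c^\infty(\CC)$ \cite{LS}. The ladder operators
\[
a=2\partial_{\bar z}+\tfrac b2z,\qquad a^*=-2\partial_z+\tfrac b2\bar z
\]
satisfy $H_b=a^*a+b$ and $[a,a^*]=2b$. We use the standard fact that the complex Hermite functions $\varphi_{j,l}=(a^*)^j(z^le^{-b|z|^2/4})$, $j,l\geq0$, form an orthogonal basis of $L^2(\CC)$, with $H_b\varphi_{j,l}=(2j+1)b\,\varphi_{j,l}$. The next lemma reflects the well-known description of Landau levels by polyanalytic functions, see \cite{Vasilevski,HH}.

\begin{lem}\label{lem:plane}
Let $\Pi$ be the projection onto the lowest $N\geq1$ Landau levels of $H_b$.
\begin{enumerate}
\item[(a)] If $v\in\ran\Pi$ and $zv\in L^2(\CC)$, then $zv\in\ran\Pi$.
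\item[(b)] There is a unit vector $\xi\in\ran\Pi$ with $\bar z\xi\in L^2(\CC)$ and $\Pi(\bar z\xi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A function $v\in L^2(\CC)$ lies in $\ran\Pi$ exactly when $a^Nv=0$ as a tempered distribution. Indeed, $a^N\varphi_{j,l}=0$ for $j<N$, while $a^Nv=0$ makes $v$ orthogonal to $\varphi_{j,l}$ for $j\geq N$. Since $a$ commutes with $z$, this proves (a). For (b), note that $\varphi_{j,0}=(b\bar z)^je^{-b|z|^2/4}$, and normalize $\varphi_{N-1,0}$.
\end{proof}

\subsection{Spectral projections far from the boundary}\label{sec:far}

Let $\Omega$ be an open subset of the half-plane $\{x>0\}\subset\CC$. Equip it with a smooth metric $g$ with area form $\omega=m\,dx\wedge dy$, a smooth real $1$-form $A$ with $dA=\Theta\,\omega$, and a bounded measurable real potential $V$. Put $\nabla=d-iA$, and give the space $\{u\in L^2(\Omega,\omega):\nabla u\in L^2\}$ the norm $(\|u\|^2+\|\nabla u\|^2)^{1/2}$. By a \emph{boundary condition} we mean a closed subspace $\cD$ which contains $C_c^\infty(\Omega)$ and is preserved under multiplication by bounded Lipschitz functions. Here and below, discs, bounded sets and Lipschitz constants refer to the Euclidean metric $g_0$.

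In this section, $H$ denotes the self-adjoint operator associated with the form
\[
q(u,v)=\langle\nabla u,\nabla v\rangle+\langle u,Vv\rangle,\qquad u,v\in\cD,
\]
inner products being linear in the second argument. We assume:
\begin{enumerate}
\item[(A1)] $g\geq\kappa g_0$ for some constant $\kappa>0$.
\item[(A2)] Restriction $\cD\to L^2(S,\omega)$ is compact for every bounded open $S\subset\Omega$.
\item[(A3)] There are discs $\{|z-p_n|<n\}\subset\Omega$, $n\geq1$, such that the translates $(g,\Theta,V)(p_n+\cdot)$ converge locally uniformly to $(g_0,b,0)$.
\end{enumerate}
Under (A1), both the closure of $C_c^\infty(\Omega)$ (Dirichlet) and the whole space (Neumann) are boundary conditions.

Suppose that $E>b$ lies in neither $\sigma(H)$ nor $\sigma(H_b)$. Let $P$ and $\Pi$ be the spectral projections of $H$ and $H_b$ for $(-\infty,E)$. Both are contour integrals of the respective resolvents over a circle $\Gamma$, centred on the real axis and passing through $E$ and a point below both spectra. The identity $q(u,u)=\langle u,Hu\rangle$ shows that $G_\zeta=(H-\zeta)^{-1}$ is bounded from $L^2$ to $\cD$, uniformly for $\zeta\in\Gamma$. Hence $P:L^2\to\cD$ is bounded too.

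\begin{lem}\label{lem:commutator}
There is a constant $C$ such that $\|[P,F]\|\leq C\operatorname{Lip}(F)$ for every bounded Lipschitz function $F:\Omega\to\CC$.
\end{lem}

\begin{proof}
For $\zeta\in\Gamma$ and $h_1,h_2\in L^2$, put $u=G_{\bar\zeta}h_1$ and $v=G_\zeta h_2$. Then
\begin{equation}\label{eqn:commutator}
\langle h_1,[F,G_\zeta]h_2\rangle=q(u,Fv)-q(\bar Fu,v)=\langle\nabla u,v\,dF\rangle-\langle u\,d\bar F,\nabla v\rangle .
\end{equation}
By (A1), this is bounded by a constant times $\operatorname{Lip}(F)\|h_1\|\|h_2\|$. Integrate over $\Gamma$.
\end{proof}

Next we move $p_n$ to the origin. On the disc $|z|<n$, the form
\[
A_n=\Big(\int_0^1t\,(\Theta m)(p_n+tz)\,dt\Big)(x\,dy-y\,dx)
\]
has the same exterior derivative as $A(p_n+\cdot)$. So $A(p_n+\cdot)=A_n+d\gamma_n$ there, for a smooth real function $\gamma_n$, which we extend by zero to $\CC$. By (A3), $A_n\to\frac b2(x\,dy-y\,dx)$ locally uniformly. For $u\in L^2(\Omega,\omega)$, set
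\[
S_nu=e^{-i\gamma_n}u(p_n+\cdot),\qquad U_nu=m(p_n+\cdot)^{1/2}\,S_nu,
\]
both extended by zero outside $\Omega-p_n$. Then $U_n$ is an isometry into $L^2(\CC)$, so $P_n:=U_nPU_n^*$ is an orthogonal projection. On $|z|<n$ we have $(d-iA_n)S_nu=e^{-i\gamma_n}(\nabla u)(p_n+\cdot)$. Thus for each fixed disc $K$ and all large $n$,
\begin{equation}\label{eqn:local}
\|S_nu\|_{H^1(K)}\leq C_K\|u\|_\cD,\qquad u\in\cD .
\end{equation}

\begin{lem}\label{lem:limit}
Every bounded sequence $v_n\in\ran P_n$ has a subsequence converging in $L^2_{\rm loc}(\CC)$. Moreover, $P_n\to\Pi$ strongly.
\end{lem}

\begin{proof}
We have $v_n=U_nu_n$ with $u_n\in\ran P$ bounded in $\cD$. Since $m(p_n+\cdot)\to1$ locally uniformly, the first claim follows from Eq.\ \eqref{eqn:local} and Rellich's theorem.

For the second, fix $\zeta\in\Gamma$ and $h\in L^2(\CC)$, and now let $u_n=G_\zeta U_n^*h$. This sequence is also bounded in $\cD$. Given $f\in C_c^\infty(K)$ and $n$ large, define $f_n\in C_c^\infty(\Omega)$ by $S_nf_n=f$. Then
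\[
q(f_n,u_n)-\zeta\langle f_n,u_n\rangle=\langle U_nf_n,h\rangle .
\]
The left side is an integral over $K$ involving $f$, $S_nu_n$ and their first derivatives. Its coefficients converge uniformly to those of the form of $H_b-\zeta$. By Eq.\ \eqref{eqn:local}, it therefore equals $\langle(H_b-\bar\zeta)f,U_nu_n\rangle+o(1)$. The right side tends to
\[
\langle f,h\rangle=\langle(H_b-\bar\zeta)f,(H_b-\zeta)^{-1}h\rangle .
\]
Since $(H_b-\bar\zeta)C_c^\infty(\CC)$ is dense, the uniformly bounded operators $U_nG_\zeta U_n^*$ converge weakly to $(H_b-\zeta)^{-1}$. Dominated convergence on $\Gamma$ gives $P_n\to\Pi$ weakly. The convergence is strong because $\|P_nh\|^2=\langle h,P_nh\rangle\to\|\Pi h\|^2$.
\end{proof}

\subsection{Gap-filling by the Fredholm alternative}

\begin{thm}\label{thm:general}
Under assumptions {\rm(A1)--(A3)}, we have $[b,\infty)\subset\sigma(H)$.
\end{thm}

\begin{proof}
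Suppose not. Since $\sigma(H)$ is closed and $\sigma(H_b)$ is a discrete set, there is an $E$ as in Section \ref{sec:far}. For $s\geq0$ and $-\pi<\theta\leq\pi$, define
\[
\Phi(se^{i\theta})=\begin{cases}se^{i\theta},&s\leq1,\\ e^{i(2-s)\theta},&1\leq s\leq2,\\ 1,&s\geq2.\end{cases}
\]
The discontinuities of $\Phi$ lie on the segment $[-2,-1]$, and $\Phi$ is Lipschitz on $\{x>-1\}$. Put $L_n=\operatorname{Re}p_n\geq n$ and $F_n(z)=L_n\Phi(z/L_n)$. Then
\[
|F_n|=\min\{|z|,L_n\},\qquad F_n=z\ \text{ for }|z|\leq L_n,\qquad F_n=L_n\ \text{ for }|z|\geq2L_n .
\]
On $\Omega-p_n\subset\{x>-L_n\}$, the Lipschitz constant of $F_n$ is bounded independently of $n$. So Lemma \ref{lem:commutator} gives
\begin{equation}\label{eqn:uniform}
\sup_n\|[P_n,F_n]\|=\sup_n\|[P_n,\bar F_n]\|<\infty .
\end{equation}
Let $T_n$ be the operator $P_nF_n$ on $\ran P_n$. By (A2), $T_n-L_n$ is compact.

With $\xi$ as in Lemma \ref{lem:plane}(b), we have $P_n\xi\to\xi$ and $\bar F_n\xi\to\bar z\xi$ in $L^2$. By Eq.\ \eqref{eqn:uniform},
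\[
T_n^*P_n\xi=P_n\bar F_n\xi-[P_n,\bar F_n](\xi-P_n\xi)\longrightarrow\Pi(\bar z\xi)=0 .
\]
If $T_n$ is bounded below by some $\varepsilon>0$, then it is invertible by the Fredholm alternative, and so $T_n^*$ is bounded below by the same $\varepsilon$. Consequently, for large $n$ there are unit vectors $v_n\in\ran P_n$ with $T_nv_n\to0$.

By Eq.\ \eqref{eqn:uniform}, the vectors $F_nv_n=T_nv_n-[P_n,F_n]v_n$ have norms bounded by some constant $M$. Hence
\[
\int_{|z|>s}|v_n|^2\,dx\,dy\leq M^2/s^2\qquad\text{whenever }0<s\leq L_n .
\]
Together with Lemma \ref{lem:limit}, this shows that a subsequence of $v_n$ converges in $L^2(\CC)$ to a unit vector $v$, and that $\Pi v=\lim P_nv_n=v$. Along this subsequence, $F_nv_n$ is bounded in $L^2$ and converges to $zv$ in $L^2_{\rm loc}$. So $zv\in L^2$, and $F_nv_n\to zv$ weakly. It follows that $T_nv_n=P_nF_nv_n$ converges weakly to $\Pi(zv)$, which equals $zv$ by Lemma \ref{lem:plane}(a). Thus $zv=0$, contradicting $\|v\|=1$.
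\end{proof}

\subsection{Perturbed helical surfaces}

\begin{cor}\label{cor:robust}
Let $\Omega\subset X_c$ be open, with $\{r>r_+\}\subset\Omega\subset\{r>r_-\}$ for some $r_\pm\in\RR$. On $X_c$, let $g$ be a smooth metric bounded below by a positive multiple of $g_c$, let $A$ be a smooth real $1$-form with field strength $\Theta$ relative to $g$, and let $V$ be a bounded measurable real potential. Suppose that for some $b\neq0$,
\[
|g-g_c|_{g_c}\to0,\quad\Theta\to b,\quad V\to0\qquad\text{as }r\to+\infty,\text{ uniformly for }|\phi|\leq1 .
\]
Then the spectrum of $(d-iA)^*(d-iA)+V$ on $(\Omega,g)$, with Dirichlet conditions, contains $[|b|,\infty)$. The same holds with Neumann conditions if $\Omega$ has locally Lipschitz boundary.
\end{cor}

\begin{proof}
Complex conjugation reverses the sign of $A$, so we may assume $b>0$. The coordinates
\[
x=r-r_-,\qquad y=\phi+w(r)\tanh\phi
\]
define an orientation-preserving diffeomorphism $X_c\to\CC$, which takes $\Omega$ into $\{x>0\}$. In the $g_c$-orthonormal coframe $(dr,\,w\,d\phi)$,
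\[
dx=dr,\qquad dy=(w'\tanh\phi)\,dr+(w^{-1}+\sech^2\phi)\,w\,d\phi .
\]
The two coefficients in brackets are bounded by $|c|$ and $2$, which gives (A1). Bounded sets are relatively compact in $X_c$, where $g$ and $A$ are smooth, so (A2) is Rellich's theorem. Finally, take $p_n=r_+-r_-+n$. On $p_n+K$, with $K$ a fixed disc, we have $r\to\infty$ and $|\tanh\phi|\leq|y|/w\to0$ uniformly. The two coefficients thus tend uniformly to $0$ and $1$, and (A3) follows. Apply Theorem \ref{thm:general}.
\end{proof}

\begin{rem}
A real Robin term $\int_{\partial\Omega}\tau\,\bar uv$ may be added to $q$, provided it is form-bounded with relative bound less than one. The resolvents remain bounded from $L^2$ to $\cD$, and the new term cancels in Eq.\ \eqref{eqn:commutator} and vanishes when one argument is in $C_c^\infty(\Omega)$. So the proofs are unchanged.
\end{rem}

\begin{rem}
We have thus obtained a precise version of each type of perturbation listed in Remark 5.3 of \cite{KLT}, although the hypotheses are not identical. We describe boundary conditions by quadratic forms, and we constrain the perturbed metric rather than its curvature. On the other hand, decay is needed only in the sector $|\phi|\leq1$, and no bounds on derivatives of $\Theta$ or $V$ are required.
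\end{rem}

\end{document}
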